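\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bq}{\mathbf{q}}

\title{Multi-Parameter Logarithm and Entropy:\\ Exact Ranges of the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The three-parameter entropy of Corcino and Corcino is extended to any number $n$ of parameters, and necessary and sufficient conditions are proved for Lesche-stability, expansibility, concavity, convexity and composability. Convexity is shown to be decided by one explicit inequality. Concavity is shown to hold whenever the parameters add up to at least $n$, which is best possible for $n\ge2$, and the full concavity region is found in closed form for three parameters. The conditions previously given for three parameters are thereby corrected. Lesche-stability is obtained from a criterion which is necessary and sufficient for every trace-form entropy with a nonnegative continuous generator, concave or not.
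\end{abstract}

\section{Introduction}

Entropy measures how many microscopic arrangements are compatible with what is observed of a system. A drop of ink spreads through water and does not gather again because the spread state can be realized in far more ways. For $W$ equally likely states the entropy is $k\ln W$, and for probabilities $p_1,\dots,p_W$ it is the Boltzmann-Gibbs-Shannon entropy
\begin{equation}
S_{BGS}=k\sum_{i=1}^W p_i\ln\frac1{p_i}.
\end{equation}
The constant $k$ is set equal to $1$ in what follows.

\bigskip\noindent
The entropy $S_q$ of Tsallis \cite{Tsallis} is obtained when the logarithm is replaced by
\begin{equation}
\ln_q x=\frac{x^{1-q}-1}{1-q},\qquad(\ln_1x=\ln x).
\end{equation}
Schw\"ammle and Tsallis \cite{ST} introduced a second parameter, and Corcino and Corcino \cite{CC} studied a third:
\begin{equation}
\ln_{q,q'}x=\ln_{q'}e^{\ln_qx},\qquad \ln_{q,q',r}x=\ln_re^{\ln_{q,q'}x}.
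\end{equation}
The same recursion had been written for any number of parameters by Cardoso, Borges, Lob\~ao and Pinho \cite{Cardoso}. Applications of the three-parameter entropy $S_{q,q',r}$ were developed in \cite{CC2,CC3}.

\bigskip\noindent
In \cite{ST} and \cite{CC}, Lesche-stability is inferred from analyticity, curvature is tested in the limits $p_i\to0$ and $p_i\to1$, and non-composability rests on a numerical check for two parameters. Two regions of the $(q,q')$-plane were left undecided in \cite{ST}. It will be seen that analyticity does not imply stability, and that for three parameters the two limits decide neither concavity nor convexity.

\bigskip\noindent
More is known about general trace-form entropies $\sum_if(p_i)$. The stability condition of Lesche \cite{Lesche} was verified for $S_q$ by Abe \cite{Abe}, and sufficient conditions for concave entropies were given in \cite{Naudts,AKS}. Hanel and Thurner \cite{HT,TH} obtained a necessary and sufficient condition when $f$ is concave and $\lim_{p\to0}f(zp)/f(p)$ exists. Both hypotheses are removed here. Composability is known to single out $S_q$ under the smoothness assumptions of Petersen \cite{Petersen} and of Enciso and Tempesta \cite{ET}. Bom and Bessa \cite{BB} proved this for continuous $f$ when the entropy is unbounded. These theorems all require $f$ to be continuous at $0$, which fails for part of the present family.

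\bigskip
The $n$-parameter logarithm is recalled in section 2, and the properties needed of it are proved in section 3. Section 4 contains the main results: the general stability criterion \eqref{L1}--\eqref{L2}, the stable and expansible range \eqref{range}, the concavity conditions \eqref{conc}--\eqref{one} and \eqref{theta3}, the convexity condition \eqref{convex}, and the composable cases. Section 5 concludes the paper.

\section{Multi-Parameter Logarithm}

Let $\bq=(q_1,\dots,q_n)\in\mathbb R^n$ and $a_j=1-q_j$. Put
\begin{equation}
E_a(t)=\frac{e^{at}-1}{a},\qquad (E_0(t)=t),
\end{equation}
and define
\begin{equation}
G_0(t)=t,\qquad G_j(t)=E_{a_j}\bigl(G_{j-1}(t)\bigr),\qquad G=G_n.
\end{equation}
Since $\ln_qe^t=E_{1-q}(t)$, the $n$-parameter logarithm of \cite{Cardoso} is
\begin{equation}
\ln_\bq x=G(\ln x).
\end{equation}
The cases $n=2$ and $n=3$ are the logarithms of \cite{ST} and \cite{CC}. A parameter equal to $1$ has no effect and may be deleted.

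Every $\bq$ belongs to exactly one of three classes.
\begin{itemize}
\item[(B)] Some $q_j>1$. Then $E_{a_j}<1/|a_j|$ and the later maps are increasing, so $G(t)$ increases to a finite limit $G(\infty)$.
\item[(T)] All $q_j\le1$ and at most one is less than $1$. Then $\ln_\bq=\ln_q$ for some $q\le1$.
\item[(S)] All $q_j\le1$ and at least two are less than $1$, say $q_i$ and $q_j$ with $i<j$. Since $E_a(t)\ge t$ for $a\ge0$, it follows that $G(t)\ge E_{a_j}(E_{a_i}(t))$. Hence
\begin{equation}\label{blow}
e^{-t}G(t)\to\infty\quad\text{as }t\to\infty.
\end{equation}
\end{itemize}

\section{Properties}

In this section a differential identity is derived for $\kappa=G''/G'$, and two bounds for $\kappa$ are deduced from it. The derivative $G'$ is then expanded in exponentials.

By the chain rule,
\begin{equation}\label{Gprime}
G_j'(t)=\exp\Bigl(\sum_{i\le j}a_iG_{i-1}(t)\Bigr)>0,\qquad G_j(0)=0,\qquad G_j'(0)=1.
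\end{equation}
With $b_j=a_jG_{j-1}'$, logarithmic differentiation gives
\begin{equation}\label{kappa}
\kappa=\sum_{j=1}^nb_j,\qquad \kappa(0)=n-\sum_{j=1}^nq_j .
\end{equation}
Likewise $b_j'=b_j\sum_{i<j}b_i$, from which
\begin{equation}\label{riccati}
\kappa'=\sum_{i<j}b_ib_j=\frac12\Bigl(\kappa^2-\sum_{j=1}^nb_j^2\Bigr).
\end{equation}
This is the composition rule for the Schwarzian derivative. Its first use below is the convexity argument familiar from interval dynamics \cite{Singer}.

\bigskip\noindent
Let $u=(G')^{-1/2}$. Then $u'=-\kappa u/2$ and, by \eqref{riccati}, $u''=\frac14u\sum_jb_j^2\ge0$. Thus $u'$ is nondecreasing, and
\begin{equation}\label{stay}
\kappa(t_0)\le0\quad\Longrightarrow\quad\kappa(t)\le0\ \text{ for all }t\ge t_0 .
\end{equation}
In class (B) such a $t_0\ge0$ exists, since otherwise $G'\ge1$ on $[0,\infty)$ and $G$ would be unbounded.

\bigskip\noindent
Next suppose that at most one $q_j$ is less than $1$, so that at most one $b_j$ is positive. Wherever $\kappa>0$, this $b_j$ is at least $\kappa$, and \eqref{riccati} gives $\kappa'\le0$. So $\kappa$ cannot increase while it is positive. Consequently,
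\begin{equation}\label{max}
\kappa(t)\le\max\{\kappa(0),0\}\qquad(t\ge0).
\end{equation}

\bigskip\noindent
To obtain the expansion, delete the parameters equal to $1$ and suppose that $n\ge1$ parameters remain. Then $G(t)=\Psi(e^{a_1t})$, where
\begin{equation}
\Psi(z)=E_{a_n}\circ\dots\circ E_{a_2}\Bigl(\frac{z-1}{a_1}\Bigr)=\sum_{m\ge0}c_mz^m
\end{equation}
is entire. Hence
\begin{equation}\label{series}
G'(t)=\sum_{m\ge1}w_me^{\lambda_mt},\qquad\lambda_m=ma_1,\qquad w_m=\lambda_mc_m,
\end{equation}
and the series may be differentiated term by term. Two facts about its coefficients will be used.

First, \emph{if all $a_j>0$, then all $w_m\ge0$}. Indeed, if $P$ is a power series with nonnegative coefficients and $P(0)=0$, and if $a>0$ and $c\in\mathbb R$, then $E_a(c+P)=(e^{ac}e^{aP}-1)/a$ has nonnegative coefficients apart from its constant term. The claim follows by induction on $n$.

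Second, \emph{if $n\ge2$, then infinitely many $w_m$ are nonzero}. Indeed, $\Psi$ is nonconstant and omits the value $-1/a_n$ in the complex plane, so it is not a polynomial.

\section{Multi-Parameter Entropy}

The $n$-parameter entropy is defined by
\begin{equation}
S_\bq=\sum_{i=1}^Wf(p_i),\qquad f(p)=p\ln_\bq\frac1p,\qquad f(0)=0 .
\end{equation}
With $t=\ln(1/p)$,
\begin{equation}\label{f2}
f'(p)=G(t)-G'(t),\qquad f''(p)=e^tG'(t)\bigl(\kappa(t)-1\bigr).
\end{equation}
Curvature will be considered on the simplex $\Delta_W$ of distributions with $W\ge2$ positive entries. Zero entries are allowed in the discussion of stability.

\bigskip\noindent
\textit{Lesche-stability.} For this property $f$ may be any function from $[0,1]$ to $[0,\infty)$ which is continuous on $(0,1]$ and satisfies $f(0)=f(1)=0$ and $f(1/2)>0$. Let $S=\sum_if(p_i)$, and let $M_W$ be the supremum of $S$ over $W$ states. The entropy is Lesche-stable if every $M_W$ is finite and for each $\varepsilon>0$ there is a $\delta>0$, independent of $W$, such that
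\begin{equation}\label{lesche}
\sum_{i=1}^W|p_i-p_i'|\le\delta\quad\Longrightarrow\quad|S(p)-S(p')|\le\varepsilon M_W .
\end{equation}
For $x\ge1$ put
\begin{equation}
\Lambda(x)=xf(1/x),\qquad\Lambda^*(x)=\max\{\Lambda(y):1\le y\le\max(x,2)\}>0 .
\end{equation}

\emph{The entropy $S$ is Lesche-stable if and only if there are constants $C$ and $0<\gamma<1$ with}
\begin{equation}\label{L1}
\Lambda^*(y)\le C\,(y/x)^\gamma\Lambda^*(x)\qquad(y\ge x\ge2),
\end{equation}
\emph{and, in addition,}
\begin{equation}\label{L2}
\frac{\Lambda(y)-\Lambda(x)}{\Lambda^*(x)}\to0\qquad\text{as }x\to\infty,\ \ y/x\to1,\ \ y\ge x .
\end{equation}
For increasing $\Lambda$ these are known notions of regular variation: an upper Matuszewska index below $1$ \cite{BGT}, and intermediate regular variation \cite{Cline}.

\smallskip
To prove sufficiency, fix $W$ and let $L=\Lambda^*(W)$. Choose $x\in[1,W]$ with $\Lambda(x)=L$. Give probability $1/x$ to $\lfloor x\rfloor$ states and any remainder to one more state. This shows that
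\begin{equation}\label{lower}
M_W\ge\lfloor x\rfloor L/x\ge L/2 .
\end{equation}
Let $F(p)=p\Lambda^*(1/p)$ and $F(0)=0$, so that $f\le F$. For $p\ge1/W$ one has $F(p)\le pL$, and for $p<1/W$ condition \eqref{L1} gives $F(p)\le Cp^{1-\gamma}W^{-\gamma}L$. Note that $C\ge1$. By H\"older's inequality, any set $A$ of states with total probability $\sigma$ satisfies
\begin{equation}\label{mass}
\sum_{i\in A}F(p_i)\le L\bigl(\sigma+C\sigma^{1-\gamma}\bigr)\le2CL\sigma^{1-\gamma}.
\end{equation}
In particular $M_W$ is finite.

Let $\eta>0$. By \eqref{L2} and uniform continuity on compact sets, there is a $\lambda\in(1,1+\eta]$ such that $|\Lambda(y)-\Lambda(x)|\le\eta\Lambda^*(x)$ whenever $1\le x\le y\le\lambda x$. Suppose that $\sum_i|p_i-p_i'|\le\delta$, and write $u_i=\max(p_i,p_i')$ and $v_i=\min(p_i,p_i')$. If $0<u_i\le\lambda v_i$, then
\begin{equation*}
|f(u_i)-f(v_i)|\le(u_i-v_i)\Lambda(1/u_i)+v_i|\Lambda(1/u_i)-\Lambda(1/v_i)|\le2\eta F(u_i).
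\end{equation*}
Since $F(u_i)\le F(p_i)+F(p_i')$, these states contribute at most $8C\eta L$ by \eqref{mass}. All other states have $u_i-v_i\ge(1-1/\lambda)u_i$, so their total probability under either distribution is at most $\delta\lambda/(\lambda-1)$. By \eqref{mass} and \eqref{lower},
\begin{equation}
\frac{|S(p)-S(p')|}{M_W}\le16C\eta+8C\Bigl(\frac{\delta\lambda}{\lambda-1}\Bigr)^{1-\gamma}.
\end{equation}
Choosing first $\eta$ and then $\delta$ proves \eqref{lesche}.

\smallskip
To prove necessity, suppose that $S$ is stable. Then $f\le M_2$, and comparison of $(1,0)$ with $(1-p,p)$ shows that $f(p)\to0$ as $p\to0$. Define
\begin{equation}
N(x)=\sup_{y\ge1}\Lambda(y)\min\{1,x/y\}\qquad(x\ge2).
\end{equation}
This is finite because $f$ is bounded. The function $N$ is nondecreasing, $N(x)/x$ is nonincreasing, and $N\ge\Lambda^*$. Also $f(p)\le N(W)\max\{p,1/W\}$, so $M_W\le2N(W)$. With $m=\lfloor x\rfloor$ it follows that
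\begin{equation}\label{MN}
M_{m+1}\le2N(2x)\le4N(x).
\end{equation}
For $y\ge x$, let $p^{(y)}=(1-m/y,1/y,\dots,1/y)$ be a distribution on $m+1$ states.

Take the $\delta$ that belongs to $\varepsilon=1/16$, and let $K=\max\{2,2/\delta\}$. If $y\ge Kx$, then $p^{(y)}$ is within $\delta$ of $(1,0,\dots,0)$, so $m\Lambda(y)/y\le N(x)/4$. Since $m\ge x/2$,
\begin{equation}\label{tail}
(x/y)\Lambda(y)\le\tfrac12N(x)\qquad(y\ge Kx).
\end{equation}
The supremum defining $N(x)$ may therefore be restricted to $y\le Kx$. This gives $N(x)\le\Lambda^*(Kx)$, and hence $N(Kx)\le K\Lambda^*(Kx)$. On $[2,2K]$ the ratio $N/\Lambda^*$ is also bounded, so for some constant $C_1$,
\begin{equation}\label{equiv}
\Lambda^*\le N\le C_1\Lambda^*\quad\text{on }[2,\infty).
\end{equation}
Now consider the supremum defining $N(2Kx)$. Its terms with $y\le Kx$ are at most $N(Kx)\le KN(x)$, and those with $y\ge Kx$ are at most $KN(x)$ by \eqref{tail}. Thus $N(2Kx)\le KN(x)$. Iteration yields
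\begin{equation*}
N(y)\le K(y/x)^\gamma N(x)\qquad(y\ge x\ge2),\qquad\gamma=\frac{\ln K}{\ln2K}<1,
\end{equation*}
and \eqref{L1} follows from \eqref{equiv}.

Finally let $x\to\infty$ and $y/x\to1$ with $y\ge x$. The distance between $p^{(x)}$ and $p^{(y)}$ is at most $2(1-x/y)\to0$. Their first entries tend to $0$, and so do the values of $f$ at those entries. By \eqref{lesche}, \eqref{MN} and \eqref{equiv},
\begin{equation*}
m\,|f(1/x)-f(1/y)|=o\bigl(\Lambda^*(x)\bigr).
\end{equation*}
As $x/m\to1$, this says that $\Lambda(x)-(x/y)\Lambda(y)=o(\Lambda^*(x))$. By \eqref{L1}, $(1-x/y)\Lambda(y)=o(\Lambda^*(x))$ as well. This proves \eqref{L2}.

\smallskip
Neither condition can be dropped, even for analytic $\Lambda$. The function $(x-1)/(1+\ln x)$ satisfies only \eqref{L2}, and $(1-1/x)(2+\sin x)$ satisfies only \eqref{L1}. In both examples $f$ is continuous on $[0,1]$.

If $f$ is concave, then $\Lambda$ is concave and nondecreasing with $\Lambda(1)=0$. Hence $0\le\Lambda(y)-\Lambda(x)\le\Lambda(x)(y-x)/(x-1)$, and \eqref{L2} is automatic. Since $f(zp)/f(p)=z\Lambda(x/z)/\Lambda(x)$ for $x=1/p$, the iteration used above shows that \eqref{L1} is equivalent to
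\begin{equation}
\limsup_{p\to0}\frac{f(zp)}{f(p)}<1\quad\text{for some }z\in(0,1).
\end{equation}
When the limit exists and equals $z^c$, this is the condition $c>0$ of \cite{HT,TH}.

\bigskip\noindent
\textit{Expansibility.} A state of vanishing probability makes no contribution in the limit precisely when $f(p)\to0$ as $p\to0$. \emph{For $S_\bq$, expansibility and Lesche-stability are equivalent, and they hold if and only if}
\begin{equation}\label{range}
\text{some }q_j>1,\qquad\text{or}\qquad\text{all }q_j>0\text{ and at most one }q_j\ne1 .
\end{equation}

It was shown above that stability implies expansibility. In class (B), $\Lambda=\ln_\bq$ increases to a finite limit, so \eqref{L1} and \eqref{L2} hold. In class (T) with $q>0$, $\Lambda$ is $\ln x$ or is asymptotic to $x^{1-q}/(1-q)$, and they hold again. In class (T) with $q\le0$, $f(p)=(p^q-p)/(1-q)$ does not tend to $0$. In class (S), $f(p)\to\infty$ by \eqref{blow}. This proves \eqref{range}. In particular, $S_{1/2,1/2,1/2}$ is analytic but is not Lesche-stable.

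\bigskip\noindent
\textit{Concavity.} The entropy is called concave if it is concave on $\Delta_W$ for every $W$. Let $\kappa_{n-1}=G_{n-1}''/G_{n-1}'$. \emph{The entropy $S_\bq$ is concave if and only if $\kappa\le1$ on $[0,\infty)$, that is,}
\begin{equation}\label{conc}
q_n\ge\theta(q_1,\dots,q_{n-1})\equiv1+\sup_{t\ge0}\frac{\kappa_{n-1}(t)-1}{G_{n-1}'(t)}.
\end{equation}
\emph{The threshold $\theta$ is always finite. For every $n$,}
\begin{equation}\label{sum}
\sum_{j=1}^nq_j\ge n\quad\Longrightarrow\quad S_\bq\text{ is concave}\quad\Longrightarrow\quad\sum_{j=1}^nq_j\ge n-1 .
\end{equation}
\emph{If at most one $q_j$ is less than $1$, then}
\begin{equation}\label{one}
S_\bq\text{ is concave}\quad\Longleftrightarrow\quad\sum_{j=1}^nq_j\ge n-1 .
\end{equation}

If $\kappa\le1$, then $f$ is concave by \eqref{f2}, and so is $S_\bq$. This is the usual sufficient condition for logarithms of the form $G(\ln x)$; see, for example, \cite{IPT}. The converse needs an argument, because the probabilities are constrained to add up to $1$.

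In class (S) the entropy is unbounded above on $\Delta_W$, so it is not concave. In class (T), $\kappa$ is constant, and $\kappa>1$ makes $f$ strictly convex. In class (B), concavity of $S_\bq$ implies that each of the functions
\begin{equation*}
p\mapsto S_\bq\Bigl(p,\frac{1-p}m,\dots,\frac{1-p}m\Bigr)=f(p)+(1-p)\,G\Bigl(\ln\frac m{1-p}\Bigr)
\end{equation*}
is concave on $(0,1)$. Their limit as $m\to\infty$ is $f(p)+(1-p)G(\infty)$. Hence $f$ is concave and $\kappa\le1$. Since $\kappa=\kappa_{n-1}+(1-q_n)G_{n-1}'$, this inequality is \eqref{conc}.

If one of $q_1,\dots,q_{n-1}$ exceeds $1$, the quotient in \eqref{conc} is negative for large $t$ by \eqref{stay}. Otherwise \eqref{Gprime} gives $G_{j-1}'\le G_{n-1}'$ on $[0,\infty)$ for $j<n$, and the quotient is at most $a_1+\dots+a_{n-1}$. So $\theta$ is finite.

If $\sum_jq_j\ge n$, then $\kappa(0)\le0$, and \eqref{stay} gives $\kappa\le0$ on $[0,\infty)$. The second implication in \eqref{sum} is the inequality $\kappa(0)\le1$. Statement \eqref{one} follows from \eqref{max}.

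Both statements are sharp. For $n\ge2$ the point $(1-\varepsilon,1-\varepsilon,1,\dots,1)$ is in class (S), so the bound $n$ in \eqref{sum} cannot be lowered. Also, \eqref{one} fails for every pattern of signs of the $q_j-1$ that has two negative signs. To see this, set those two parameters equal to $2/3$ and the others equal to $1$. Then $\kappa(t)=(1+e^{t/3})/3$, so $\kappa(0)<1<\kappa(3)$. These inequalities persist when the other parameters are moved slightly to either side of $1$.

\smallskip
For two parameters, \eqref{one} and the exclusion of class (S) show that the conditions of \cite{ST} are exact. This also covers three parameters when $q=1$ or $q'=1$. For $q,q'\ne1$, put $a=1-q$, $b=1-q'$ and, when $0<q<4/3$,
\begin{equation}
v_\pm=\frac{q\pm\sqrt{q(4-3q)}}2,\qquad R(v)=1-b\,\frac{q-v}{v}\,e^{(b-v)/a}.
\end{equation}
\emph{Then $S_{q,q',r}$ is concave if and only if $r\ge\theta(q,q')$, where}
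\begin{equation}\label{theta3}
\theta(q,q')=\begin{cases}
R(v_+),&0<q<1,\quad0<b<v_+,\\
R(v_-),&0<q<1,\quad v_-<b<0,\\
\max\{2-q-q',\,R(v_-)\},&1<q<4/3,\quad b>v_-,\\
2-q-q',&\text{otherwise.}
\end{cases}
\end{equation}

To derive this, let $s=e^{at}$ and $y=(s-1)/a$. Then $\kappa_2=a+bs$ and $G_2'=se^{by}$, so $\theta=1-\inf_{t\ge0}h(t)$ with
\begin{equation}
h(t)=e^{-by}\Bigl(\frac qs-b\Bigr),\qquad h'(t)=\frac{e^{-by}}s\,P(bs),\qquad P(v)=v^2-qv-q(1-q).
\end{equation}
Here $1-h(0)=2-q-q'$, and $1-h=R(v)$ at the point where $bs=v$. The discriminant of $P$ is $q(4-3q)$. There are three cases.
\begin{itemize}
\item If $q\le0$ or $q\ge4/3$, then $P\ge0$ and the infimum is $h(0)$.
\item If $0<q<1$, the roots satisfy $v_-<0<v_+$, and $bs$ moves monotonically from $b$ to $\pm\infty$, away from $0$. When $v_-<b<v_+$, the function $h$ decreases until $bs$ meets the root with the sign of $b$, and increases afterwards. For other $b$ it is nondecreasing.
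\item If $1<q<4/3$, then $0<v_-<v_+$, and $bs$ moves monotonically from $b$ toward $0$. When $b\le v_-$, the function $h$ is nondecreasing. When $b>v_-$, it decreases only while $v_-<bs<v_+$, so its infimum is attained at $t=0$ or at $bs=v_-$.
\end{itemize}
This proves \eqref{theta3}. For example,
\begin{equation}
\theta\bigl(\tfrac12,\tfrac12\bigr)=1+\frac{3-\sqrt5}4\,e^{(1-\sqrt5)/2}>1.1 .
\end{equation}
Thus, for $1<r\le1.1$, the entropy $S_{1/2,1/2,r}$ meets both conditions $q+q'+r>2$ and $r>1$ of \cite{CC} and is not concave.

The words ``for every $W$'' cannot be omitted from the definition. For $S_{2,-2}$, the function $f''(p)=(3p-2)e^{3-3p}$ is increasing on $(0,1)$, so
\begin{equation*}
f''(p)+f''(1-p)\le f''(\tfrac12)+f''(1)=1-\tfrac12e^{3/2}<0 .
\end{equation*}
This entropy is therefore concave on $\Delta_2$, although it violates \eqref{one}.

\bigskip\noindent
\textit{Convexity.} Here the number of states plays no role, and the deciding point is $p=1/2$. \emph{For each fixed $W\ge2$, the entropy $S_\bq$ is convex on $\Delta_W$ if and only if}
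\begin{equation}\label{convex}
\text{all }q_j\le1\qquad\text{and}\qquad\kappa(\ln2)=\sum_{j=1}^n(1-q_j)\,G_{j-1}'(\ln2)\ge1 .
\end{equation}
By \eqref{f2}, the last inequality says that $f''(1/2)\ge0$.

Suppose that $S_\bq$ is convex. In class (B) it is continuous on the closed simplex, zero at the vertices and positive inside, which is impossible for a convex function. So all $q_j\le1$. At a distribution with $p_1=p_2=p$, the second derivative in the direction $(1,-1,0,\dots,0)$ is $2f''(p)$. One may take $p=1/2$ if $W=2$, and let $p\to1/2$ if $W\ge3$. Hence $f''(1/2)\ge0$.

Conversely, assume \eqref{convex}. Not all parameters equal $1$, so \eqref{series} applies, with $w_m\ge0$ and $\lambda_m>0$. It gives
\begin{equation}\label{fseries}
f''(p)=\sum_{m\ge1}w_m(\lambda_m-1)\,p^{-\lambda_m-1}.
\end{equation}
The function $\chi(p)=p^2f''(p)$ has derivative $-\sum_mw_m(\lambda_m-1)^2p^{-\lambda_m}\le0$. As $\chi(1/2)\ge0$, it is nonnegative on $(0,1/2]$. It must be shown that
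\begin{equation*}
Q=\sum_{i=1}^Wf''(p_i)\,\xi_i^2\ge0\qquad\text{whenever }\sum_{i=1}^W\xi_i=0 .
\end{equation*}
This is clear if all $p_i\le1/2$. Otherwise let $p_1=1-x$ with $x<1/2$. For $i\ge2$ one has $p_i\le x$, and so $f''(p_i)\ge\chi(x)/(xp_i)$. The Cauchy-Schwarz inequality gives $\sum_{i\ge2}\xi_i^2/p_i\ge\xi_1^2/x$. Therefore
\begin{equation}\label{reduce}
Q\ge\bigl(f''(x)+f''(1-x)\bigr)\,\xi_1^2 .
\end{equation}
Let $\phi(\mu)=(2x)^{-\mu}+(2-2x)^{-\mu}$. This function is convex and $\phi'(0)=-\ln(4x(1-x))\ge0$, so it is nondecreasing for $\mu\ge0$. It follows that $(\lambda-1)\phi(\lambda+1)\ge(\lambda-1)\phi(2)$ for every $\lambda>0$. By \eqref{fseries},
\begin{align}
f''(x)+f''(1-x)&=\sum_{m\ge1}w_m(\lambda_m-1)\,2^{\lambda_m+1}\phi(\lambda_m+1)\nonumber\\
&\ge\phi(2)\,f''(\tfrac12)\ge0 .
\end{align}
Together with \eqref{reduce}, this proves convexity.

\smallskip
For three parameters, \eqref{convex} reads
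\begin{equation}\label{convex3}
q,q',r\le1,\qquad(1-q')+(1-r)\,e^{(1-q')\ln_q2}\ge q\,2^{q-1}.
\end{equation}
The conditions $q+q'+r\le2$ and $q,r<1$ of \cite{CC} are neither sufficient nor necessary. The point $(0,3/2,0)$ meets them and violates \eqref{convex3}. The point $(0.7,0.7,0.7)$ violates them and satisfies \eqref{convex3}, since the left side exceeds $0.6$ and the right side is less than $0.7/1.2$.

Setting $r=1$ gives the answer in the two regions left open in \cite{ST}. Where $q,q'<1$ and $q+q'>1$, the entropy is never concave, and it is convex exactly when $1-q'\ge q\,2^{q-1}$. Where $\max(q,q')>1$ and $q+q'<1$, it is never convex, and concavity fails for some $W$.

\bigskip\noindent
\textit{Composability.} An entropy is composable if $S(A+B)=\Phi(S(A),S(B))$ for all independent systems $A$ and $B$. No regularity is required of $\Phi$. \emph{The entropy $S_\bq$ is composable if and only if at most one $q_j$ differs from $1$. In every other case composability already fails when $A$ has four states and $B$ is a fair coin.}

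If at most one parameter differs from $1$, then $S_\bq$ is some $S_q$, which is composable with $\Phi(x,y)=x+y+(1-q)xy$. Suppose that at least two differ from $1$, and delete the others. Then \eqref{fseries} holds with infinitely many $w_m\ne0$. In particular, the analytic function $f'$ is not constant.

The argument now varies the probabilities, as in \cite{Petersen,ET}. Assume that $S(A+B)=\sum_i2f(p_i/2)$ is constant on each level set of $S(A)=\sum_if(p_i)$ in $\Delta_4$. Fix $p_1,p_2<1/4$ with $f'(p_1)\ne f'(p_2)$, and let $p_3\in(0,1/2)$ be arbitrary. The level set through this point is locally a smooth surface. By the Lagrange multiplier rule there are $\alpha$ and $\beta$ with
\begin{equation}
f'(p_i/2)=\alpha f'(p_i)+\beta\qquad(i=1,\dots,4).
\end{equation}
The equations for $i=1,2$ determine $\alpha$ and $\beta$, so these do not depend on $p_3$. Differentiating in $p=p_3$ and using \eqref{fseries},
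\begin{equation}
\sum_{m\ge1}w_m(\lambda_m-1)\bigl(2^{\lambda_m}-\alpha\bigr)\,p^{-\lambda_m}=0\qquad(0<p<\tfrac12).
\end{equation}
This is a power series in $p^{-a_1}$, so all of its coefficients vanish. Each of the factors $\lambda_m-1$ and $2^{\lambda_m}-\alpha$ vanishes for at most one $m$. Hence at most two $w_m$ are nonzero, which is a contradiction.

For general generators, one uniform system $B$ of fixed size does not suffice to single out $S_q$ \cite{BB}. Within the present family the fair coin does.

\section{Conclusion}

The five properties examined in \cite{CC} for three parameters have been characterized for any number of parameters. Stability, expansibility, convexity and composability are decided by explicit conditions, and the criterion for stability applies to all trace-form entropies with a nonnegative continuous generator. Concavity is decided by the one-variable inequality \eqref{conc}. This inequality has been solved explicitly for $n\le3$, and for all $n$ when at most one parameter is below $1$ or the parameters add up to at least $n$. No closed form is obtained here in the remaining cases with $n\ge4$. It would also be of interest to find, for an entropy such as $S_{2,-2}$, the largest number of states on which it remains concave.

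\end{document}
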